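\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Simple $(2,1)$-circuits]{A short proof of the constructive characterisation of simple $(2,1)$-circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple $(2,1)$-circuit is a minimal non-empty simple graph with twice as many edges as vertices. McCourt and Nixon characterised these graphs as those generated from eleven base graphs by 1-extensions, $X$-replacements and six sum moves. We give a short, self-contained proof by an induction that never leaves the class of simple graphs. We also correct the side conditions on the sum moves and show that five of the base graphs are redundant.
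\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. For $X\subseteq V$ write $i(X)$ for the number of edges of $G[X]$, and call $f(X)=2|X|-i(X)$ the \emph{value} of $X$. Then $G$ is a \emph{$(2,1)$-circuit}, or just a \emph{circuit}, if $f(V)=0$ and every non-empty proper subset of $V$ has positive value. These graphs are the circuits of the simple $(2,1)$-sparse matroid.

Berg and Jord\'an \cite{BJ} generated the circuits of the $(2,3)$-sparse matroid from $K_4$ by 1-extensions and 2-sums. Nixon \cite{Nix} found a construction for simple $(2,2)$-circuits, which Jackson and Nixon \cite{JN} refined in their work on global rigidity on the cylinder. The $(2,1)$ case, which is relevant to surfaces such as the cone, was treated by McCourt and Nixon \cite{MN}. Theirs is the only earlier proof known to us. It splits a circuit along its small cuts and looks for a removable vertex in the highly connected pieces. A split need not produce smaller graphs, so the argument passes to a class of multigraphs, with thirteen further base graphs, and then returns to simple graphs case by case.

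Two ideas let us avoid this. First, we order circuits primarily by a count of vertices of degree three, and only secondarily by size. Some reductions that enlarge the graph then make progress, and multigraphs are not needed. Secondly, we do not reduce to the 3-connected case. It is enough to exclude four simple configurations, after which a degree count finds a reducible set of at most seven vertices.

Several ingredients are borrowed. Uncrossing critical sets and choosing an extremal one is the method of \cite{BJ}, although our choice dispenses with the analysis of the forest of degree three vertices. Summing $4-d(v)$ over unions of copies of $K_4$ comes from \cite{Nix,MN}. A sum with one fixed summand is used as a local move in \cite{JN}, and contraction of a $K_4$ is used in \cite{NO}. No result from these papers is assumed.

\subsection{Terminology}

All graphs are simple. We write $K_5^-$ for $K_5$ minus an edge, and we identify a copy of $K_4$ with its vertex set. The set $\G$ of base graphs from \cite{MN} consists of $K_5$ and the following.
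\begin{itemize}
\item $\overline{G57}$ and $\overline{G59}$: $K_6$ minus three edges forming a triangle and a path, respectively.
\item $\overline{G293}$ and $\overline{G308}$: the two ways of gluing $K_5^-$ to $K_4$ along an edge.
\item $\overline{G312}$: two copies of $K_4$ sharing one vertex, plus two disjoint edges.
\item $S_1,\dots,S_4$: two disjoint copies of $K_4$ joined by four edges. These form, respectively, a matching, two disjoint two-edge paths centred in the same $K_4$, a cycle, and a path.
\item $S_5$: two copies of $K_5^-$ sharing one vertex, which has degree three in one copy and four in the other.
\end{itemize}
We also let $S_6$ consist of two disjoint copies of $K_5^-$, with a degree four vertex of one joined to both degree three vertices of the other.

A set $X$ is \emph{critical} if $f(X)=1$, and a critical set is \emph{proper} if $|V-X|\geq2$. A \emph{node} is a vertex of degree three. \emph{Twins} are two adjacent nodes with two common neighbours. A \emph{bud} is an induced $K_5^-$ in which exactly one vertex, the \emph{root}, has neighbours outside. The \emph{degrees} of a $K_4$ are the degrees of its vertices in the whole graph.

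A \emph{1-extension} subdivides an edge and joins the new vertex to a third neighbour. An \emph{$X$-replacement} subdivides two disjoint edges and identifies the two new vertices. A vertex of a circuit is \emph{admissible} if undoing one of these operations at that vertex can give a circuit.

The sums use two small graphs. Form $T_1(x,y)$ from a $K_4$ on new vertices $a_1,\dots,a_4$, and $T_2(x,y)$ from a $K_5^-$ on new vertices $a_1,\dots,a_5$, by adding the edges $xa_1,xa_2,ya_3,ya_4$. In each of the following six situations $G$ is a \emph{sum} of the two summands described. In the first four, $G$ is the union of edge-disjoint subgraphs $P$ and $R$, each having a vertex outside $S=V(P)\cap V(R)$.
\begin{enumerate}
\item[(1)] $S=\{x\}$. The summands are $P$ and $R$, each with a $K_5^-$ attached at $x$.
\item[(2a)] $S=\{x,y\}$. The summands are $P\cup T_1(x,y)$ and $R\cup T_1(x,y)$. We require that no vertex of $S$ lies in a critical set of $P$ and a critical set of $R$ which both avoid the other vertex of $S$.
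\item[(2b)] $S=\{x,y\}$ and $xy\notin E$. The summands are $P+xy$ and $R\cup T_2(x,y)$.
\item[(3)] $S=\{x,y\}$ and $xy\in E(P)$. The summands are $(P-xy)\cup T_1(x,y)$ and $R\cup T_2(x,y)$.
\end{enumerate}
In the last two, $V$ is partitioned into $A$ and $B$. A summand retains one part and replaces the other by a small graph, to which the edges of the cut are reattached in any way that preserves simplicity.
\begin{enumerate}
\item[(4)] The cut consists of three disjoint edges. One summand replaces $B$ by a vertex, and the other replaces $A$ by $K_5^-$.
\item[(5)] The cut consists of four edges, with at least three ends in each part. For each part there is a summand retaining it. The other part is replaced by a vertex if the retained part has four ends, and by $K_4$ if it has three. We require that neither summand has a proper critical set, other than the complement of two nodes of the new $K_4$.
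\end{enumerate}

These are the moves of \cite[Section 4]{MN}, with the same labels. The requirement in (5) is the hypothesis of \cite[Lemma 4.7]{MN}, read as applying to both kinds of summand. Three side conditions differ from those printed there, and Section \ref{sec:remarks} shows that the characterisation fails if any one of the changes is undone.
\begin{itemize}
\item The requirement in (2a) is new. It holds whenever $G$ is a circuit, since the union of two such critical sets would have value zero. So it excludes only sums that are not circuits.
\item We let $x$ and $y$ be cut-vertices. The list of moves in \cite{MN} forbids this, but the last paragraph of the main proof there uses it.
\item We let $xy$ be an edge in (2a). We need this only to build the single graph $S_6$.
\end{itemize}

\subsection{Results}

A graph is \emph{generated} from a set of graphs if it can be built from copies of them by repeated 1-extensions, $X$-replacements and sums. We prove the main theorem of \cite{MN}.

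\begin{thm}\label{thm:main}
The simple $(2,1)$-circuits are precisely the graphs generated from $\G$.
\end{thm}

The harder direction holds in a sharper form, which keeps the restriction $xy\notin E$ in (2a).

\begin{thm}\label{thm:sharp}
Every circuit is generated from $\{K_5,\overline{G57},\overline{G59},\overline{G312},S_4,S_5,S_6\}$, with sums of type \textup{(2a)} taken only when $xy\notin E$.
\end{thm}

The structural work is contained in the next statement, which does not mention sums.

\begin{thm}\label{thm:structure}
Let $G$ be a circuit on at least seven vertices with no admissible vertex, no twins and no 2-edge-cutset. Suppose that every $K_4$ with degrees $3,4,4,4$ lies in a bud. Then either $G$ consists of two copies of $K_5^-$ sharing one vertex, or $G$ has no proper critical set and contains one of the following:
\begin{enumerate}
\item[(i)] a $K_4$ with degrees $4,4,4,4$ and four distinct neighbours outside it;
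\item[(ii)] a $K_4$ with degrees $3,4,4,5$;
\item[(iii)] two copies of $K_4$ with degrees $3,4,4,6$, sharing just the vertex of degree six.
\end{enumerate}
\end{thm}

\subsection{Outline of paper}

Section \ref{sec:ext} treats the two vertex operations and proves Theorem \ref{thm:structure}. Section \ref{sec:sums} shows that sums preserve circuits and derives some local moves from them. The induction proving Theorems \ref{thm:sharp} and \ref{thm:main} is in Section \ref{sec:construction}. Section \ref{sec:remarks} concerns the side conditions and is not needed for the proofs.

\section{1-extensions and $X$-replacements}\label{sec:ext}

\subsection{Preliminaries}

Let $d(X,Y)$ count the edges between $X-Y$ and $Y-X$, and put $d(X)=d(X,V-X)$. In any graph,
\begin{equation}\label{eq:sub}
f(X)+f(Y)=f(X\cup Y)+f(X\cap Y)+d(X,Y).
\end{equation}
Define $c(X)=\sum_{v\in X}(4-d(v))$, so that $c(X)=2f(X)-d(X)$. In a circuit we obtain
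\begin{equation}\label{eq:cut}
d(X)=f(X)+f(V-X),\qquad c(X)=f(X)-f(V-X).
\end{equation}
Thus a circuit is 2-edge-connected and has minimum degree at least three. We will often use the fact that cliques on $1,2,3,4$ vertices have values $2,3,3,2$. In particular, a critical set has at least five vertices.

\begin{lem}\label{lem:uncross}
If critical sets $X,Y$ of a circuit meet and $X\cup Y\neq V$, then $X\cup Y$ and $X\cap Y$ are critical and $d(X,Y)=0$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:sub} is two, and the first two terms on the right are positive.
\end{proof}

\begin{lem}\label{lem:K4}
In any graph, if $Q$ is a $K_4$ with degrees at most four and $Q\not\subseteq X$, then $f(X)\geq f(X-Q)$.
\end{lem}

\begin{proof}
We have $f(X\cap Q)\geq|X\cap Q|\geq d(X\cap Q,X-Q)$.
\end{proof}

\begin{lem}\label{lem:ext}
A 1-extension or $X$-replacement of a circuit is a circuit. Undoing either operation at a vertex $v$ of a circuit gives a circuit, unless a pair to be joined is already adjacent or lies in a proper critical set avoiding $v$.
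\end{lem}

\begin{proof}
Both operations preserve the value of the whole vertex set. If the new vertex has $2+j$ neighbours in an old set $X$, then $X$ has lost at least $j$ edges. So $X$, with or without the new vertex, has at least its former value. The old vertex set loses an edge, so its value becomes positive. This proves the first assertion.

Suppose that undoing an operation at $v$ gives a simple graph that is not a circuit. Then some non-empty $X\subsetneq V-v$ receives at least $f(X)$ new edges. It cannot receive two, as then $f(X+v)=f(X)-2\leq0$. So it receives one and is critical.
\end{proof}

\subsection{Circuits without admissible vertices}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
A \emph{cluster} is the vertex set of a component of the union of all copies of $K_4$ in $G$. As there are no twins, each $K_4$ contains at most one node.

\begin{claim}\label{cl:cluster}
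Every cluster $W$ has $c(W)\leq0$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{eq:sub}, two copies of $K_4$ with a common edge have a union of value at most one, and adding a $K_4$ to a set that it meets never increases the value. So if $W$ contains such a pair then $f(W)\leq1$, and \eqref{eq:cut} gives $c(W)\leq0$.

Otherwise $W$ is formed by $k$ edge-disjoint copies. If $v$ lies in $j(v)$ of them, then $\sum_{v\in W}(j(v)-1)=4k-|W|\geq k-1$. A vertex with $j(v)\geq2$ has $4-d(v)\leq4-3j(v)\leq-2(j(v)-1)$, and $W$ has at most $k$ nodes. Hence
\begin{equation}\label{eq:cluster}
c(W)\leq k-2(k-1)=2-k.
\end{equation}
If $c(W)>0$, then $W$ is a single $K_4$ with degrees $3,4,4,4$. But such a $K_4$ lies in a bud, and so meets another $K_4$.
\end{proof}

\begin{claim}\label{cl:bud}
If $X$ is a proper critical set and every node outside $X$ lies in a $K_4$, then $V-X$ is a bud minus its root.
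\end{claim}

\begin{proof}[Proof of Claim]
We use induction on $|V-X|$. By \eqref{eq:cut}, $c(V-X)=d(X)-2>0$. So, by Claim \ref{cl:cluster}, $V-X$ is not a disjoint union of clusters and vertices of degree at least four. Hence some $K_4$, say $Q$, meets both $X$ and $V-X$. Put $X'=X\cup Q$. If $|Q\cap X|\geq2$ then $f(X')=-d(X,Q)$, so $X'=V$, $d(X,Q)=0$ and $Q-X$ is a pair of twins. Therefore $Q\cap X$ is a single vertex $t$, and $f(X')=1-d(X,Q)$.

At least two vertices of $Q-t$ have neighbours outside $Q$. Since $d(X,Q)\leq1$, we have $X'\neq V$. Thus $X'$ is critical, $d(X,Q)=0$, and both of these vertices have neighbours in $V-X'$. So $V-X'$ is not a bud minus its root, and by induction $X'$ is not proper. That is, $V-X'$ is a single node $w$. Its neighbours form a triangle with two vertices in $Q-t$, so they all lie in $Q$. Now $Q+w$ is a bud with root $t$.
\end{proof}

\begin{claim}\label{cl:nodes}
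Every node lies in a $K_4$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $v$ be a node in no $K_4$, with neighbours $x_1,x_2,x_3$. Whenever the two neighbours other than $x_i$ are non-adjacent, Lemma \ref{lem:ext} gives a proper critical set containing them and avoiding $v$. Let $X_i$ be a minimal such set. Then $x_i\notin X_i$, since otherwise $f(X_i+v)=0$.

We may assume that $X_1$ exists. If $x_1$ were adjacent to both $x_2$ and $x_3$, then $f(X_1+v+x_1)\leq0$. This set would be $V$, and $v,x_1$ would be twins. So we may assume that $X_2$ exists too. Lemma \ref{lem:uncross} gives $d(X_1,X_2)=0$, so $x_1x_2\notin E$ and $X_3$ exists. For $i\neq j$, the set $X_i\cup X_j$ is critical and contains all three neighbours of $v$, so it is $V-v$. Moreover $d(X_i,X_j)=0$. It follows that
\begin{equation}\label{eq:two}
\text{each edge of $G-v$ lies inside at least two of $X_1,X_2,X_3$.}
\end{equation}

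Choose $v$ and the labelling so that $|X_1|$ is as large as possible. Suppose that some node $u\notin X_1+v$ lies in no $K_4$, and let $Z_1,Z_2,Z_3$ be its three sets. By \eqref{eq:two} for $u$, some $Z_j$ contains both of the edges $vx_2$ and $vx_3$. Since $Z_j\cup X_1$ avoids $u$, the set $Z_j\cap X_1$ is critical, and so equals $X_1$ by minimality. Then $Z_j\supseteq X_1+v$, contrary to the choice of $X_1$.

Hence every node outside the critical set $X_1+v$ lies in a $K_4$. By Claim \ref{cl:bud}, the complement of this set is either the single node $x_1$ or a bud minus its root. In both cases the edge $vx_1$ lies in a $K_4$, a contradiction.
\end{proof}

Claim \ref{cl:bud} now applies to every proper critical set. If there is one, then $G$ has a bud. This bud is itself a proper critical set, so $G$ consists of two copies of $K_5^-$ sharing one vertex. Assume from now on that there is no proper critical set.

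Suppose that two copies of $K_4$ share an edge. Their union has at most six vertices and value at most one. So it has exactly six, induces no further edge, and omits just one node. The neighbours of that node form a triangle, which lies in one copy, and the other copy then contains twins. Therefore the copies of $K_4$ are edge-disjoint.

As $c(V)=0$, Claims \ref{cl:cluster} and \ref{cl:nodes} show that every cluster has $c(W)=0$. If $G$ has a node, then \eqref{eq:cluster} applied to its cluster gives $k=1$ and (ii), or $k=2$ and (iii).

Otherwise $G$ is 4-regular. By Lemma \ref{lem:ext}, each way of pairing the neighbours of a vertex includes an adjacent pair. Let $Q$ be a $K_4$. If a vertex outside $Q$ had two neighbours in $Q$, it would have exactly two, and neither would be adjacent to its other neighbours. This is impossible, so $Q$ satisfies (i).

If there is no $K_4$, we argue as in \cite[Section 2]{MN}. Fix $v$ and choose an edge from each of the three pairings of its neighbours. These edges do not form a triangle, so they form a star, with centre $x$ say. Let $y$ be a leaf, with neighbours $v,x,r,s$. Neither $r$ nor $s$ is a leaf, as there is no $K_4$. Thus $vr,xs\notin E$, a contradiction at $y$.
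\end{proof}

\section{Sum moves}\label{sec:sums}

\begin{lem}\label{lem:sum}
A sum of two circuits is a circuit.
\end{lem}

\begin{proof}
In the order listed, the two sides of a sum have values $(1,1)$, $(2,2)$, $(1,3)$, $(1,3)$, $(1,2)$ and $(2,2)$. Each gives $f(V)=0$. Let $\emptyset\neq X\subsetneq V$.

For the first four types, let $f_P(X)$ be the value of $X\cap V(P)$ in $P$, and define $f_R(X)$ likewise. Then $f(X)=f_P(X)+f_R(X)-2|X\cap S|$. If $S\subseteq X$, then $X\cap V(P)$ together with the vertices added to $P$ has value $f_P(X)-f_P(V)$ in the first summand. So $f_P(X)\geq f_P(V)$, with equality only if $V(P)\subseteq X$. The same holds for $R$, whence $f(X)>f(V)$.

If $S\not\subseteq X$, then each side that meets $X$ contributes at least one. So $f(X)>0$ unless, say, $X\cap S=\{x\}$, $y\notin X$ and $f_P(X)=f_R(X)=1$. In (2a) this is forbidden. In (2b) and (3), the set $(X\cap V(R))\cup V(T_2)$ would have value at most zero in the second summand. It would be the whole summand and $y$ would have degree two, which is impossible.

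For the last two types we may assume that $X$ meets both $A$ and $B$. In (4), if $B\subseteq X$, then contracting $B$ shows that $f(X)$ is the value of a non-empty proper subset of the first summand. Otherwise, adding the $K_5^-$ to $X\cap B$ in the second summand gives $f(X\cap B)\geq d(X\cap B,A)$, so $f(X)\geq f(X\cap A)>0$.

In (5), both $X\cap A$ and $X\cap B$ have value at least two. If $f(X)\leq0$, then both have value two and $X$ contains all four edges of the cut. Adding the new vertices gives a set of value zero in each summand, so $X=V$, a contradiction.
\end{proof}

For distinct vertices $x,y$ of a graph $P$, put
\[
P\oplus xy=\begin{cases}P+xy&\text{if }xy\notin E(P),\\ (P-xy)\cup T_1(x,y)&\text{if }xy\in E(P).\end{cases}
\]
Together, (2b) and (3) say that $P\cup R$ is a sum of $P\oplus xy$ and $R\cup T_2(x,y)$.

For vertices $x,y,z$ of $P$, not necessarily distinct, form $P(x,y,z)$ by adding a disjoint $K_4$ and joining three of its vertices to $x$, $y$ and $z$ respectively. Subdividing the edge to $x$ by a new vertex $w$, and joining $w$ to the fourth vertex of the $K_4$, shows that
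\begin{equation}\label{eq:pendant}
(P+xw)\cup T_1(w,y)\text{ is a 1-extension of }P(x,y,y),
\end{equation}
even when $x=y$.

Call a graph \emph{constructible} if it is generated as in Theorem \ref{thm:sharp}.

\begin{lem}\label{lem:local}
Let $x,y,z$ be distinct vertices of a graph $P$.
\begin{enumerate}
\item[(a)] If $P$ plus a node adjacent to $x,y,z$ is constructible, then so is $P(x,y,z)$.
\item[(b)] If $P\oplus xy$ is constructible, then so are the following three graphs: $P$ plus twins adjacent to $x$ and $y$; the graph $P(x,x,y)$; and $P$ plus a disjoint $K_5^-$ with one of its degree four vertices joined to $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a sum of type (4) with $S_5$.

Each graph in (b) has the form $P\cup R$, so it suffices to construct $R\cup T_2(x,y)$. Let $K$ be the complete graph on $a_1,\dots,a_5$ minus $a_1a_3$. Adding a node $q$ adjacent to $a_1,a_2,a_4$ gives $\overline{G59}$.

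For the first graph, start from $\overline{G59}$ and create a vertex $p$ by a 1-extension on $qa_1$ with third neighbour $a_3$. Then create $x$ and $y$ by $X$-replacements on $pa_1,qa_2$ and on $pa_3,qa_4$.

For the second, start from $K(a_1,a_2,a_4)$, which is constructible by (a). Create $x$ by an $X$-replacement on the edges from the new $K_4$ to $a_1$ and $a_2$. Create $y$ by a 1-extension on its edge to $a_4$, with third neighbour $a_3$.

For the third, start from $S_6$, labelled so that $ta_1$ and $ta_3$ join $K$ to the other $K_5^-$. Create $x$ and $y$ by 1-extensions on these edges, with third neighbours $a_2$ and $a_4$.
\end{proof}

\begin{lem}\label{lem:replace}
Let $A$ be a critical set in a circuit $G$, and let $S$ be the set of vertices of $A$ with neighbours outside $A$. If $S=\{x,y\}$ with $x\neq y$, then $G[A]\oplus xy$ is a circuit. If $S=\{x\}$, then $G[A](x,x,x)$ is a circuit.
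\end{lem}

\begin{proof}
If $S\subseteq Y\subsetneq A$, then \eqref{eq:sub} gives $f(Y)=f(A)+f(Y\cup(V-A))\geq2$. Let $X$ be a vertex set of the new graph with $Y=X\cap A\neq\emptyset$. If $X$ contains $S$ and all new vertices, then its value is $f(Y)-1$. This is zero for $Y=A$ and positive otherwise. In all other cases its value is at least $f(Y)$, using Lemma \ref{lem:K4} if $X$ omits a new vertex. Non-empty sets of new vertices have value at least two.
\end{proof}

\section{A recursive construction}\label{sec:construction}

Call a node \emph{free} if it lies in no bud. One circuit \emph{precedes} another if it has fewer free nodes, or equally many free nodes and fewer vertices.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that the circuit $G$ is not constructible, but that every circuit preceding it is. The only circuit on at most five vertices is $K_5$. The complement of a circuit on six vertices has three edges and maximum degree at most two. The four possibilities give $\overline{G57}$, $\overline{G59}$, a 1-extension of $K_5$ and an $X$-replacement of $K_5$. So $|V|\geq7$.

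Each reduction below deletes a set $U$ which contains every bud that it meets, and then alters only edges among new vertices and former neighbours of $U$. The other buds survive, so no existing node becomes free. We therefore need only track the nodes that are deleted or created. The first four steps establish the hypotheses of Theorem \ref{thm:structure}.

\medskip\noindent\textbf{Step 1: $G$ has no admissible vertex.}
Such a vertex lies in no $K_4$, and hence in no bud. Undoing a 1-extension deletes a free node and creates at most one node. Undoing an $X$-replacement creates none. The resulting circuit precedes $G$, so $G$ would be constructible.

\medskip\noindent\textbf{Step 2: $G$ has no twins.}
Let $u,v$ be twins with common neighbours $x,y$. They are free, since a node in a bud is adjacent to no node. The set $A=V-u-v$ is critical, so $G'=G[A]\oplus xy$ is a circuit by Lemma \ref{lem:replace}. The degrees of $x$ and $y$ drop by one, and no other vertex can become a node. If $xy\notin E$, then $G'$ has fewer vertices. If $xy\in E$, then $\{u,v,x,y\}$ is a $K_4$, and at least three edges leave it by \eqref{eq:cut}. So $x$ or $y$ has degree at least five, and $G'$ has fewer free nodes. Either way $G'$ precedes $G$, and Lemma \ref{lem:local}(b) constructs $G$.

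\medskip\noindent\textbf{Step 3: $G$ has no 2-edge-cutset.}
Suppose that $G$ consists of disjoint graphs $P$ and $R$ joined by edges $xx'$ and $yy'$, where $x,y$ are distinct vertices of $P$. Both sides are critical by \eqref{eq:cut}, so each has at least five vertices. No bud meets both sides. The circuit $P\oplus xy$ has fewer vertices than $G$ and no new nodes, so it is constructible.

If $x'\neq y'$, the same holds for $R\oplus x'y'$. Lemma \ref{lem:local}(b) and \eqref{eq:pendant} then construct
\[
(P+xx')\cup T_1(x',y)\qquad\text{and}\qquad(R+y'y)\cup T_1(x',y).
\]
Now $G$ is their sum of type (2a), and $x'y\notin E$.

If $x'=y'=t$, then $R(t,t,t)$ is a circuit by Lemma \ref{lem:replace}. It has fewer vertices than $G$ and its only new node lies in a bud, so it is constructible. Now $G$ is a sum of type (1) of this circuit and the third graph in Lemma \ref{lem:local}(b).

\medskip\noindent\textbf{Step 4: every $K_4$ with degrees $3,4,4,4$ lies in a bud.}
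Let $Q$ be a counterexample. Roots have degree at least five, so $Q$ meets no bud and its node is free. By \eqref{eq:cut}, $A=V-Q$ is critical. The three edges leaving $Q$ do not all have the same end in $A$, as that would give a bud. If their ends are distinct, contract $Q$ to a node. Since $f(Q)=2$, each set has the same value as its preimage, so the result is a circuit. It precedes $G$, and Lemma \ref{lem:local}(a) constructs $G$.

So $G=G[A](x,x,y)$ with $x\neq y$. As $f(A-x)\geq1$, the vertex $x$ has at least two neighbours in $A$. Any set that avoids $x$ and meets both $Q$ and $A$ has value at least $2+1-1=2$. Hence, if $d(x)=4$, pairing its neighbours in $Q$ with those in $A$ shows that $x$ is admissible, by Lemma \ref{lem:ext}. So $d(x)\geq5$, and the circuit $G[A]\oplus xy$ has fewer free nodes than $G$. Lemma \ref{lem:local}(b) constructs $G$.

\medskip\noindent\textbf{Step 5: the remaining configurations.}
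Any graph made of two copies of $K_5^-$ sharing one vertex is a sum of type (1) of two copies of $S_5$. So, by Theorem \ref{thm:structure}, $G$ has no proper critical set, hence no bud, and contains one of (i)--(iii). Let $W$ be the vertex set of this configuration and put $A=V-W$. If $A=\emptyset$, then $G=\overline{G312}$. So $A\neq\emptyset$. Since $c(W)=0$ and $f(W)\leq2$, and $A$ is not critical, \eqref{eq:cut} gives $f(A)=f(W)=2$ and $d(W)=4$.

In cases (i), (ii) and (iii) respectively, let $H$ be $K_5$, $S_4$, or the $X$-replacement of $\overline{G312}$ on its two edges that lie in no $K_4$. Then $H$ is constructible, and it arises from $G$ by replacing $A$ as in (5). It also meets the requirement in (5). Indeed, a proper critical set in a circuit on at most eight vertices induces $K_5^-$ or is the complement of two adjacent nodes, and the only instance in these three graphs is the permitted one in $S_4$.

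If $|A|=1$, then we are in case (iii) and $G=H$. So $f(A)=2$ forces $|A|\geq4$. As there is no proper critical set, no vertex of $A$ has three neighbours in $W$. For the same reason, if $W$ has only two neighbours in $A$, they are non-adjacent.

Form $G'$ by replacing $W$ with a vertex if it has four neighbours in $A$, and otherwise with a $K_4$ whose vertices each receive one edge of the cut. Non-empty subsets of $A$ have value at least two. So, by Lemma \ref{lem:K4}, a non-empty set $X$ of value at most one in $G'$ contains all the new vertices. Its value is then that of $(X\cap A)\cup W$ in $G$. Hence $G'$ is a circuit with no proper critical set. It precedes $G$: no node is created, in (i) the number of vertices drops, and in (ii) and (iii) a free node is deleted.

If $W$ has at least three neighbours in $A$, then $G$ is a sum of type (5) of $G'$ and $H$. Otherwise it has two, say $x$ and $y$, and $G'=G[A]\cup T_1(x,y)$. A sum of type (5) of $H$ and $K_5$ attaches the four edges leaving $W$ to distinct vertices of a $K_4$. Two $X$-replacements on these edges give $G[W+x+y]\cup T_1(x,y)$, and $G$ is a sum of type (2a) of this graph and $G'$. Thus $G$ is constructible, a contradiction.
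\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each graph in $\G$ has $f(V)=0$ and minimum degree at least three. On at most eight vertices, a non-empty proper subset of value at most zero would have a complement $Y$ of size at most three, incident with at most $2|Y|$ edges. This would be a triangle of nodes, and no graph in $\G$ has one. Also $S_5$ is a circuit, because non-empty proper subsets of $K_5^-$ have value at least two. By Lemmas \ref{lem:ext} and \ref{lem:sum}, every graph generated from $\G$ is a circuit.

For the converse, by Theorem \ref{thm:sharp} it remains to generate $S_6$. Write it as $P=K_5-xy$ and $R=K_5^-$, joined by $xt$ and $yt$. The proof of Lemma \ref{lem:local} generates $P(x,y,y)$ from $K_5$, $\overline{G59}$ and $S_5$, and $R(t,t,t)$ is $S_5$. By \eqref{eq:pendant} we obtain $(P+xt)\cup T_1(t,y)$ and $(R+ty)\cup T_1(t,y)$. Their sum of type (2a) is $S_6$.
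\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent 1. The requirement in (2a) cannot be omitted. Let $P$ be $K_5-xz$ with a pendant edge $zy$. Then $P\cup T_1(x,y)$ is a circuit by Lemma \ref{lem:local}(b) and \eqref{eq:pendant}. However, gluing two copies of $P$ at $x$ and at $y$ leaves $y$ with degree two. So \cite[Lemma 4.2]{MN} needs an extra hypothesis. Likewise (5) needs its requirement for both kinds of summand, since two 4-regular circuits with cut-vertices could otherwise have a disconnected sum.

\medskip
\noindent 2. If (2a) is restricted to $xy\notin E$, then $S_6$ is not generated from $\G$. To see this, grow a graph $L$ from a copy $K$ of $K_5^-$ by adding one or more vertices in turn, each joined to two earlier vertices. Attach a bud at the last vertex $t$. Let $\F$ be the class of circuits of this form. It contains $S_6$ and no member of $\G$. We check that every move producing $G\in\F$ from circuits uses a member of $\F$. Note that $L$ and $L-t$ are 2-connected and that $K_5^-$ is 3-connected.

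An admissible vertex $v$ lies in no $K_4$, so it is an added vertex other than $t$. The vertices before $v$ form a critical set, so the reduction cannot join two of them. It therefore joins each later neighbour of $v$ to an earlier one, and stays in $\F$. A sum of type (1) must be taken at $t$, and the summand containing $L$ is in $\F$.

In (2b), (3) and the restricted (2a), the minimum degree of the summands forces each of $x,y$ to have neighbours in both $P-S$ and $R-S$. Hence $x,y\in V(L)-t$. Let $U$ consist of the vertices of $L-S$ on the side not containing $K$. The first vertex of $U$ has $x$ and $y$ as its earlier neighbours. The last must be $t$, since otherwise it has degree two. So the other side is $L-U$, which is grown from $K$ in the same way and is critical. Thus the sum has type (2b) or (3) with $P=L-U$, and $R\cup T_2(x,y)\in\F$.

Finally, a cut as in (4) or (5) cannot split a $K_5^-$, since that takes at least five edges, or three with a common end. Let $I$ be the part avoiding $K$. The first vertex of $L$ in $I$ is incident with two edges of the cut. So the type is (5), and $I$ has three ends. The requirement in (5) keeps the bud out of $I$. But then $I$ consists of at least three added vertices, so $f(I)\geq3$, whereas (5) needs $f(I)=2$.

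The variants of $T_1$ and $T_2$ allowed in \cite{MN}, with other attachments of the two edges at each of $x$ and $y$, affect neither this argument nor Lemma \ref{lem:sum}.

\medskip
\noindent 3. Cut-vertices must be allowed in the separating pair. Consider a triangle with a bud at each vertex. Every vertex of this circuit lies in a $K_4$, there is no cut as in (4) or (5), and a sum of type (1) needs a summand of the same form. So the first such graph in a construction comes from a sum over a separating pair, and every separating pair contains a cut-vertex.

\end{document}
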